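\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Complete plasmon spectrum of multi-stream system\\ and the largest growth rate of plasma instabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Plasmons are classified for any number $N\ge2$ of cold streams with arbitrary densities, speeds and directions. All real branches are given in a closed parametric form. For a generic direction of the wave vector there are $2N+4$ modes, at most $N-1$ of them unstable. If all Lorentz factors are below $27/5$, the number of unstable modes is fixed exactly by $N-1$ critical wave vectors. The constant $27/5$ is optimal. We also derive the optimal upper bound on the growth rate in terms of two moments of the momentum distribution. It holds for every homogeneous, unmagnetized, collisionless plasma, electromagnetic or quark-gluon, and the symmetric two-stream system is extremal.
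\end{abstract}

\maketitle

\section{Introduction}

The early evolution of a plasma far from equilibrium is governed by its unstable collective modes, so one wants to know how many there are and how fast they grow. In a relativistic system these questions are difficult, because longitudinal and transverse fields mix unless the wave vector points along a symmetry axis.

Deja and Mr\'owczy\'nski \cite{DM} found all plasmons of two identical cold streams with opposite velocities. The symmetry of that system reduces the problem to a cubic equation for the squared frequency. Here we drop the symmetry and admit any number of streams. We give the real branches in a closed parametric form, count the complex ones, and prove that each gap between the stream velocities, projected on the wave vector, has exactly one instability threshold. When a Lorentz factor exceeds $27/5$, an effect absent in \cite{DM} becomes possible: with growing wave vector an instability can disappear and then return.

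Our second result is not restricted to cold streams. Let $\mu$ be the plasma mass parameter and $\sigma^2$ the largest eigenvalue of the velocity moment $\av{v^iv^j}$, both defined in Sec.~\ref{sec-form}. We prove that for any momentum distribution and any real wave vector
\be
\label{bound}
\Im\omega\le\mu\,G(\sigma),\qquad
G(\sigma)\equiv\begin{cases}
\dfrac{1+\sigma^2}{\sqrt{8(1-\sigma^2)}} & \text{for } \sigma^2\le 1/3,\\[4mm]
\sigma & \text{for } \sigma^2\ge 1/3 .
\end{cases}
\ee
The function $G$ cannot be lowered at any $0<\sigma\le1$.

Multi-stream systems have a long history. For electrostatic waves the modes are counted by an elementary convexity argument \cite{Dawson}, which Sec.~\ref{sec-general} extends to the full electromagnetic problem. Relativistic multi-stream models of Weibel-type instabilities were developed in \cite{Inglebert}, three nonrelativistic non-parallel flows were treated in \cite{Bret09}, and oblique modes of collinear beams are reviewed in \cite{Bret10}. The short-wavelength growth rate of two symmetric streams, which changes regime at the speed $1/\sqrt3$, is known \cite{Bret13}. For the quark-gluon plasma there are general sufficient criteria of instability \cite{ALM}, and spectra have been computed for particular families of distributions \cite{RS,ALM,CDM,CFM}. Growth rates have been bounded by free-energy methods \cite{Fowler,HP}. Sharp moment bounds were recently obtained for the different problem of neutrino flavor instabilities \cite{Islam}, where means and fluctuations are also treated separately. We are not aware of an earlier electromagnetic mode count for arbitrary streams, or of the bound (\ref{bound}).

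Sec.~\ref{sec-form} sets up the dispersion equation and Sec.~\ref{sec-zeros} factorizes it. Three special cases are worked out in Sec.~\ref{sec-special}, and they show that our constants are optimal. Sec.~\ref{sec-general} treats the general multi-stream system, Sec.~\ref{sec-growth} proves (\ref{bound}), and Sec.~\ref{sec-summary} concludes. We put $\hbar=c=1$ and use the metric $(+,-,-,-)$. A dot product involves no complex conjugation. Auxiliary symbols are local to the section in which they appear.

\section{Formulation of the problem}
\label{sec-form}

The plasma is homogeneous and collisionless, with no background field. Its distribution $f({\bf p})\ge0$, normalized as in \cite{DM}, enters through the mass $\mu$, assumed finite, and the average
\be
\mu^2\equiv\frac{g^2}{2}\int\frac{d^3p}{(2\pi)^3}\frac{f({\bf p})}{E_{\bf p}},\qquad
\av{F}\equiv\frac{g^2}{2\mu^2}\int\frac{d^3p}{(2\pi)^3}\frac{f({\bf p})}{E_{\bf p}}\,F({\bf v}),
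\ee
where ${\bf v}={\bf p}/E_{\bf p}$. A sum over species with different masses and couplings may be included. We use only that $\av{\cdot}$ is a probability average over $|{\bf v}|\le1$. With
\be
\Omega\equiv\omega-{\bf k}\cdot{\bf v},\qquad \kappa^2\equiv\omega^2-k^2,
\ee
the (chromo-)electric field of a plasmon obeys $\Sigma{\bf E}=0$, where \cite{DM}
\be
\label{Sigma}
\Sigma^{ij}=(\kappa^2-\mu^2)\delta^{ij}+k^ik^j
-\mu^2\av{\frac{k^iv^j+v^ik^j}{\Omega}-\frac{\kappa^2v^iv^j}{\Omega^2}} .
\ee
The wave vector ${\bf k}=k{\bf n}$ is real, with $|{\bf n}|=1$, and unstable modes are those with $\Im\omega>0$. At $k=0$ the values of $\omega^2$ are the eigenvalues of $\mu^2\av{\delta^{ij}-v^iv^j}$, which are nonnegative. We therefore take $k>0$ and denote the phase velocity by $z\equiv\omega/k$.

A multi-stream system has $N\ge2$ distinct velocities ${\bf v}_l$, and
\be
\av{F}=\sum_{l=1}^N\alpha_lF({\bf v}_l),\qquad\alpha_l>0,\qquad\sum_l\alpha_l=1 .
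\ee
Massless streams, $|{\bf v}_l|=1$, are allowed. When counting modes we exclude only the case of ${\bf n}$ exactly parallel or antiparallel to a massless stream. The system of \cite{DM} has $\alpha_1=\alpha_2=1/2$ and ${\bf v}_1=-{\bf v}_2$.

\section{Zeros of $\det\Sigma$}
\label{sec-zeros}

We split the velocity as ${\bf v}={\bf v}_T+w{\bf n}$ with ${\bf v}_T\perp{\bf n}$. The blocks of (\ref{Sigma}) are
\be
\label{blocks}
\Sigma_{TT}=\kappa^2-\mu^2+\mu^2\kappa^2\av{\frac{{\bf v}_T\otimes{\bf v}_T}{\Omega^2}},\quad
\Sigma_{TL}=\mu^2\omega\av{\frac{(\omega w-k){\bf v}_T}{\Omega^2}},\quad
\Sigma_{LL}=\omega^2-\mu^2\omega^2\av{\frac{1-w^2}{\Omega^2}} .
\ee
For $\kappa\ne0$, with either sign of the root, we define
\be
{\bf V}\equiv\frac{\kappa{\bf v}_T+(\omega w-k){\bf n}}{\Omega},\qquad W^{ij}\equiv\av{V^iV^j}.
\ee
For real $z>1$ and $\kappa>0$, ${\bf V}$ is the particle velocity in the frame moving with velocity ${\bf n}/z$, where the wave is homogeneous. For two velocities ${\bf v}$ and ${\bf v}'$, the identity $(\omega w-k)(\omega w'-k)=\Omega\Omega'-\kappa^2(1-ww')$ gives
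\be
\label{Gram}
{\bf V}\cdot{\bf V}'=1-\frac{\kappa^2(1-{\bf v}\cdot{\bf v}')}{\Omega\Omega'} .
\ee
The same identity turns (\ref{blocks}) into $\Sigma=S(\kappa^2-\mu^2+\mu^2W)S$, where $S$ multiplies the longitudinal component by $\omega/\kappa$. Thus ${\bf X}=S{\bf E}$ obeys
\be
\label{eigen}
(\mu^2-\kappa^2){\bf X}=\mu^2W{\bf X}.
\ee

The matrix $W$, and hence its eigenvalues $s_j$, depend on $\omega$ and $k$ only through $z$. Removing the trivial factor $\omega^2$, as in \cite{DM}, we obtain the dispersion equation
\be
\label{D}
D\equiv\frac{\det\Sigma}{z^2}=(z^2-1)^2\prod_{j=1}^3\big(k^2-\lambda_j(z)\big)=0,\qquad
\lambda_j(z)\equiv\mu^2\,\frac{1-s_j(z)}{z^2-1}.
\ee
For a multi-stream system the $s_j$ are real at real $z$. This is clear for $|z|>1$ and is shown in Sec.~\ref{sec-sub} for $|z|<1$. Vi\`ete's formula then gives
\be
\label{Viete}
s_j=\frac{{\rm Tr}\,W}{3}+\sqrt{\frac{2\delta_2}{3}}\,
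\cos\bigg[\frac13\arccos\frac{\sqrt6\,\delta_3}{\delta_2^{3/2}}-\frac{2\pi j}{3}\bigg],\qquad
\delta_m\equiv{\rm Tr}\Big(W-\frac{{\rm Tr}\,W}{3}\Big)^m ,
\ee
with the second term absent if $\delta_2=0$. By (\ref{Gram}), the traces are explicit rational functions of $z$. For any $N$, all real dispersion curves are therefore
\be
\label{param}
k=\sqrt{\lambda_j(z)},\qquad\omega=z\sqrt{\lambda_j(z)},
\ee
where $z$ runs over the real values with $\lambda_j(z)>0$, and the points $z=\pm1$ are obtained as limits.

\section{Special cases of two streams}
\label{sec-special}

\subsection{Arbitrary pair of streams}

For $N=2$ the matrix $W$ has a zero eigenvalue, which gives $\omega^2=k^2+\mu^2$. Its other eigenvalues are those of the $2\times2$ matrix $\sqrt{\alpha_l\alpha_m}\,{\bf V}_l\cdot{\bf V}_m$. By (\ref{Gram}), $\chi\equiv k^2/\mu^2$ solves the quadratic equation
\be
\label{two}
(z^2-1)\big[(\chi-\alpha_1C_{11})(\chi-\alpha_2C_{22})-\alpha_1\alpha_2C_{12}^2\big]
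=\chi-\sum_{l,m}\alpha_l\alpha_mC_{lm},\qquad
C_{lm}\equiv\frac{1-{\bf v}_l\cdot{\bf v}_m}{(z-w_l)(z-w_m)} .
\ee
For equal streams with velocities $\pm{\bf u}$, the roots at $z=0$ are $\chi=-u^2/w^2$ and $\chi=1/w^2-1$, where $w={\bf u}\cdot{\bf n}$. The second root reproduces the thresholds found in \cite{DM} for ${\bf k}\parallel{\bf u}$ and for $u=1$.

\subsection{Symmetric streams at $k\to\infty$}
\label{sec-sharp}

For the same symmetric system $\sigma=u$. We let $k\to\infty$ at fixed $\omega$ and fixed $\varpi\equiv{\bf k}\cdot{\bf u}$, as in \cite{Bret13}. Eq.~(\ref{two}) divided by $\chi^2$ becomes
\be
\Big[(\omega-\varpi)^2-\tfrac12\mu^2(1-u^2)\Big]\Big[(\omega+\varpi)^2-\tfrac12\mu^2(1-u^2)\Big]=\tfrac14\mu^4(1+u^2)^2 .
\ee
It has the root $\omega=i\gamma$ with
\be
\gamma^2=\sqrt{2\mu^2(1-u^2)\varpi^2+\tfrac14\mu^4(1+u^2)^2}-\varpi^2-\tfrac12\mu^2(1-u^2).
\ee
For $u^2\ge1/3$ the maximum is at $\varpi=0$. For $u^2\le1/3$ it is reached when the square root equals $\mu^2(1-u^2)$. In both cases the largest $\gamma$ is $\mu G(u)$. The limit is locally uniform for $\Im\omega>0$, so by Hurwitz's theorem growth rates at finite $k$ come arbitrarily close to this value. Hence (\ref{bound}) cannot be improved.

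\subsection{Crossing streams}
\label{sec-cross}

Now take equal streams with velocities $w{\bf n}\pm{\bf v}_T$, where $v_T>0$ and $v^2=w^2+v_T^2<1$. The matrix $W$ is diagonal. Two of its entries give the real modes $\omega^2=k^2+\mu^2$ and $\Omega^2=\mu^2(1-w^2)$. The third gives a quartic equation for $z$,
\be
\label{cross}
k^2=\lambda(z)\equiv\mu^2\Big[\frac1{z^2-1}-\frac{v_T^2}{(z-w)^2}\Big].
\ee
The function $\lambda$ is negative for $|z|<1$ and positive for $|z|>1$. It tends to infinity as $|z|\to1^+$ and to zero as $|z|\to\infty$, and it is monotonic near these ends. For small and for large $k$ the quartic thus has only two real roots, and one mode is unstable.

At a point $z>1$, however, $\lambda'(z)>0$ whenever $v_T^2>z(z-w)^3/(z^2-1)^2$. Choose $z=\sqrt{8/3}$ and $w=4z/9$, so that $w^2=384/729$. The condition becomes $v_T^2>320/729$, that is
\be
\Gamma\equiv(1-v^2)^{-1/2}>\frac{27}{5}.
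\ee
There is then a band of $k$ in which (\ref{cross}) has three roots with $z>1$ and one with $z<-1$, and the whole spectrum is real. As $k$ grows, the system is unstable, then stable, then unstable again. For all but finitely many $k$ in the band the eight roots are simple, so this sequence survives small changes of ${\bf n}$ and of the streams.

\section{General case}
\label{sec-general}

Let $z_1<\dots<z_M$ be the distinct values of the projections $w_l={\bf v}_l\cdot{\bf n}$. We call the intervals $(z_i,z_{i+1})$ gaps. Let $d_i$ be the dimension of the span of the four-vectors $u_l\equiv(1,{\bf v}_l)$ with $w_l=z_i$, and let $N_*\equiv\sum_id_i\le N$. Unless ${\bf n}$ is perpendicular to some ${\bf v}_l-{\bf v}_m$, we have $N_*=M=N$. Counting zeros of $D$ with multiplicity, we prove the following.

\begin{itemize}
\item There are exactly $2N_*+4$ modes.
\item In the $i$th gap only one of the $\lambda_j$ is nonnegative. It has exactly one critical point there, a minimum, whose value we denote by $k_i^2$.
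\item The number $n_{\rm out}$ of real modes with $z\notin[z_1,z_M]$ is at least six, and the number of unstable modes is
\be
\label{count}
n_{\rm unst}=N_*-M+\#\{i:\ k<k_i\}-\tfrac12(n_{\rm out}-6).
\ee
\item If all streams have $\Gamma<27/5$, then $n_{\rm out}=6$ for every ${\bf k}$, and the last term in (\ref{count}) vanishes.
\end{itemize}

By Sec.~\ref{sec-cross}, the last statement fails with any larger constant.

\subsection{Subluminal branch and the total number of modes}
\label{sec-sub}

Let $K\equiv(\omega,{\bf k})$ and $u\equiv(1,{\bf v})$, so that $K\cdot K=\kappa^2$ and $K\cdot u=\Omega$. The four-vector $A\equiv(kX_L/\kappa,\ {\bf X}_T+{\bf n}\,\omega X_L/\kappa)$ runs over the space $A\cdot K=0$ and satisfies
\be
\label{cov}
A\cdot A=-{\bf X}\cdot{\bf X},\qquad {\bf X}\cdot W{\bf X}=\kappa^2\av{(u\cdot A)^2/\Omega^2}.
\ee
Thus the $s_j$ are the eigenvalues of the form $-\kappa^2\av{(u\cdot A)^2/\Omega^2}$ relative to the form $A\cdot A$.

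Take real $z$ with $|z|<1$ and $z\ne z_i$. Then $\kappa^2<0$, and the real vectors $A$ form a space of signature $(+,-,-)$. The projection $\tilde u$ of $u$ on this space is timelike, since $\tilde u\cdot\tilde u=1-v^2-\Omega^2/\kappa^2>0$. The unit future-directed vectors $U$ of the space form a hyperbolic plane. Along its geodesics $F=u\cdot U$ obeys $F''=F$, so $(F^2)''>0$, and $F\to\infty$ at infinity. The minimum in
\be
\label{Phi}
\Phi(K)\equiv\min_{U\cdot U=1,\ U\cdot K=0}\av{\frac{(u\cdot U)^2}{(u\cdot K)^2}}+\frac1{\kappa^2}
\ee
is therefore attained at a unique future-directed $U$. It is nondegenerate and depends analytically on $K$.

The minimizer is an eigenvector, and the corresponding $\lambda_j$ is
\be
\Lambda(z)\equiv\mu^2k^2\Phi(K)\ge\mu^2\av{\frac{1-v^2}{(z-w)^2}}\ge0,
\ee
where we used $(u\cdot U)^2\ge\tilde u\cdot\tilde u$. The orthogonal complement of $U$ is spacelike, so the other two $s_j$ are real and nonpositive. They give $\lambda_j\le-\mu^2/(1-z^2)$ and produce no modes.

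Moreover, $\Lambda\to\infty$ as $z\to z_i$. Otherwise, along some sequence, $u_l\cdot U\to0$ for a stream with $w_l=z_i$, while $u_m\cdot U$ stays bounded for any other stream. Since $u_l+u_m$ is timelike, $U$ stays bounded. A limit point would be a timelike vector orthogonal to $u_l$, which is impossible.

We can now count all zeros of $D$. By (\ref{blocks}), $D$ is a rational function of $z$ with real coefficients and poles only at the $z_i$, and $D\simeq k^6z^4$ at infinity. Near $z_i$ it equals, up to a regular nonzero factor, the determinant of the form
\be
(\mu^2-\kappa^2)A\cdot A+\mu^2\kappa^2\av{(u\cdot A)^2/\Omega^2}.
\ee
Use the coordinates ${\bf X}_T$ and $\phi\equiv(k-\omega z_i)X_L/\kappa$. The streams with $w_l=z_i$ have $u_l\cdot A=\phi-{\bf v}_{lT}\cdot{\bf X}_T$, so they contribute a constant form of rank $d_i$ multiplied by $(z^2-1)/(z-z_i)^2$. On the kernel of this form the remaining terms are negative definite at $z=z_i$. Indeed, a nonzero vector orthogonal to $u_l$ is either spacelike or a multiple of a lightlike $u_l$, and in the latter case it is not orthogonal to any other stream. The pole of $D$ thus has order exactly $2d_i$, and $D$ has $2N_*+4$ zeros.

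\subsection{One threshold in each gap}

We expand $\Phi(K+tT)=\Phi_0+\Phi_1t+\Phi_2t^2+\dots$ along a future-directed timelike vector $T$. As $\Phi$ is homogeneous and Lorentz invariant, we may put $\kappa^2=-1$ and work in the frame where the minimizer is $(1,{\bf 0},0)$ and $K=(0,{\bf 0},1)$. Bold symbols have two components in this subsection. We normalize $T=(1,{\bf b},q)$, with $b^2+q^2<1$. Each $u$ in (\ref{Phi}) may be rescaled to $(x,{\bf y},1)$, with $x^2\ge1+y^2$. Stationarity of the minimizer means
\be
\label{stat}
\av{x{\bf y}}=0 .
\ee
We put $R\equiv x^2-1\ge0$ and $L\equiv T\cdot u=x-{\bf b}\cdot{\bf y}-q$. The latter has the sign of $x$.

The two constraints in (\ref{Phi}) force the minimizer at $K+tT$ to have the form
\be
U=\Big(1+\tfrac12(1+a^2)t^2,\ \ {\bf a}t+{\bf a}'t^2,\ \ t-(q+{\bf a}\cdot{\bf b})t^2\Big)+O(t^3)
\ee
with some vectors ${\bf a}$ and ${\bf a}'$. Since $-u\cdot(K+tT)=1-Lt$, the ratio which is squared in (\ref{Phi}) is, up to a sign, $x+r_1t+r_2t^2+\dots$, where
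\be
r_1=xL-1-{\bf a}\cdot{\bf y},\qquad
r_2=Lr_1+\tfrac12x(1+a^2)-{\bf a}'\cdot{\bf y}+q+{\bf a}\cdot{\bf b}.
\ee
The last term of (\ref{Phi}) is $-1+2qt-(1+3q^2-b^2)t^2+\dots$. Using (\ref{stat}), we find
\be
\label{Phi012}
\Phi_0=\av{R},\qquad\Phi_1=2\av{x^2L-x+q},\qquad
\Phi_2=\av{r_1^2+2xLr_1+R+|x{\bf a}+{\bf b}|^2+2qx-3q^2}.
\ee
With $Z\equiv r_1+xL+qx$ and (\ref{stat}) once more, these combine to
\be
\label{comb}
\Phi_2+2q\Phi_1=\av{Z^2+|x{\bf a}+{\bf b}|^2-x^2L^2+(1-q^2)R}.
\ee
The unknown ${\bf a}$ drops out of the combination $xZ+{\bf y}\cdot(x{\bf a}+{\bf b})=(2x^2-1)L+qR$. Because $x^2+y^2\le2x^2-1$, the Cauchy--Schwarz inequality gives
\be
Z^2+|x{\bf a}+{\bf b}|^2\ge\frac{\big[(2x^2-1)L+qR\big]^2}{2x^2-1}\ge(2x^2-1)L^2+2qRL .
\ee
The expression averaged in (\ref{comb}) is thus at least $R\big[(L+q)^2+1-2q^2\big]$. Finally, $(L+q)^2=(x-{\bf b}\cdot{\bf y})^2\ge(1-b^2)(x^2-y^2)\ge1-b^2$, and so
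\be
\label{key}
\Phi_2+2q\Phi_1\ge(2-b^2-2q^2)\,\Phi_0,\qquad\text{with}\quad 2-b^2-2q^2>0 .
\ee

Choose $T$ along the original time axis, so that $t$ changes $z$ at fixed ${\bf k}$. By (\ref{key}), $\Lambda''>0$ at any critical point where $\Lambda>0$. A point where $\Lambda=0$ is also a strict minimum, because $\Lambda$ is analytic, nonnegative and not constant. All critical points are strict minima and $\Lambda$ diverges at both ends of a gap, so each gap contains exactly one critical point. The $i$th gap therefore holds two simple real modes for $k>k_i$, one double mode for $k=k_i$, and none for $k<k_i$.

Nonreal zeros of $D$ come in conjugate pairs, each with one unstable member. Subtracting the real zeros from $2N_*+4$ gives (\ref{count}).

\subsection{Modes outside the gaps}

It suffices to consider $z>z_M$, since reversing ${\bf n}$ and $z$ covers $z<z_1$. At $z=1$, Eq.~(\ref{blocks}) gives $D=\mu^4k^2+{\rm const}$. Hence one of the $\lambda_j$ is analytic at $z=1$ and the other two diverge. The analytic one is $\Lambda$, because the other two tend to $-\infty$ as $z\to1^-$.

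For $z>1$ we have $|{\bf V}|\le1$, so $0\le\lambda_j\le\mu^2/(z^2-1)$. The matrix $W$ is real and symmetric there, and by Rellich's theorem its eigenvalues and eigenvectors can be chosen analytic in $z$ \cite{Kato}. Two branches thus run from $+\infty$ at $z=1$ to zero at $z=\infty$. The third, continued by $\Lambda$, runs from $+\infty$ at $z=z_M$ to zero. Each takes the value $k^2$, which proves $n_{\rm out}\ge6$. To get equality, we show that the branches have negative slope wherever they are positive.

For $z_M<z<1$ every stream has $\Omega>0$, which means $x\le-1$ in the frame of the previous subsection. By (\ref{stat}) and (\ref{Phi012}),
\be
\Phi_1=2\av{(x+1)(xL-x+q)}<0 .
\ee
Here the second factor is positive, and $x=-1$ is possible for at most one stream. The inequality holds for every future-directed timelike $T$, so by continuity $\partial_\omega\Phi\le-|\partial_k\Phi|$ at $z=1$. Homogeneity gives $\omega\partial_\omega\Phi+k\partial_k\Phi=-2\Phi$, and hence $\partial_\omega\Phi<0$ at $z=1$ too, if $\Phi>0$ there.

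Only the region $z>1$ requires $\Gamma<27/5$. Put $z=\coth\zeta$. Then $\lambda_j=\mu^2(1-s_j)\sinh^2\zeta$ and $d{\bf V}/d\zeta=-{\bf n}+({\bf V}\cdot{\bf n}){\bf V}$. In the frame where the particles have velocities ${\bf V}$, the original frame moves with ${\bf c}=-{\bf n}/z$. Let ${\bf e}$ be the unit eigenvector belonging to $s_j$, and write
\be
{\bf V}=\xi{\bf e}+{\bf V}_\perp,\qquad{\bf c}=\theta{\bf e}+{\bf c}_\perp,\qquad\text{so that}\quad
s_j=\av{\xi^2},\quad\av{\xi{\bf V}_\perp}=0 .
\ee
First-order perturbation theory gives
\be
\frac{d\lambda_j}{d\zeta}=\mu^2J\sinh2\zeta,\qquad
J=\av{(1-\xi^2)(1-\xi\theta)+\xi\Big(\xi-\frac{2\theta}{1+\theta^2}\Big)\,{\bf c}_\perp\cdot{\bf V}_\perp},
\ee
where the term with $2\theta/(1+\theta^2)$ has zero average and has been added for convenience. In the variables
\be
r\equiv\frac{\sqrt{(1-\xi^2)(1-\theta^2)}}{1-\xi\theta}\in(0,1],\qquad
P\equiv-\frac{{\bf c}_\perp\cdot{\bf V}_\perp}{\sqrt{(1-\xi^2)(1-\theta^2)}},
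\ee
this reads
\be
\label{J}
J=\av{(1-\xi^2)(1-\xi\theta)\Big[1-\frac Pr\,\frac{1-r^2-\theta^2}{1+\theta^2}\Big]} .
\ee
The inequality $\sqrt{(1-c^2)(1-V^2)}\le\sqrt{(1-\theta^2)(1-\xi^2)}-c_\perp V_\perp$ shows that $|P|<1$, and that the Lorentz factor of a stream in the original frame obeys
\be
\Gamma=\frac{1-{\bf c}\cdot{\bf V}}{\sqrt{(1-c^2)(1-V^2)}}\ge\frac{1/r+P}{1-|P|}.
\ee
The last fraction in (\ref{J}) lies between $-r^2/2$ and $1-r^2$. The square bracket can therefore be nonpositive only if $P>0$ and $P(1-r^2)\ge r$. In that case $1>P\ge r/(1-r^2)$, and
\be
\Gamma\ge\frac1{r(1-r-r^2)}\ge\frac{27}5,
\ee
because the denominator has its maximum $5/27$ at $r=1/3$. If all $\Gamma<27/5$, then $J>0$ and $d\lambda_j/dz<0$. Each branch contributes exactly one simple root, and $n_{\rm out}=6$.

\section{Largest growth rate}
\label{sec-growth}

The distribution is now arbitrary, discrete or continuous. Consider a mode with $\gamma\equiv\Im\omega>0$. All averages converge, since $|\Omega|\ge\gamma$. Also $\kappa^2\notin[0,\infty)$, so (\ref{eigen}) has a solution with $|{\bf X}|=1$.

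\subsection{Location of unstable modes}

We first prove that every unstable mode satisfies
\be
\label{loc}
\Re\,\kappa^2<\mu^2/2 .
\ee
Suppose not. Then $|\arg\kappa^2|=2\psi$ with $0<\psi<\pi/4$. Append to ${\bf V}$ a fourth Euclidean component $\kappa\sqrt{1-v^2}/\Omega$, and to ${\bf X}$ a zero. By (\ref{Gram}), the extended vector ${\bf V}={\bf R}+i{\bf I}$ has ${\bf V}\cdot{\bf V}=1$. Its real and imaginary parts thus obey ${\bf R}\cdot{\bf I}=0$ and $R^2=1+I^2$. With $\Delta\equiv|\omega|^2-k^2$ we have
\be
2I^2=|{\bf V}|^2-1=\frac{(1-w^2)(|\kappa^2|-\Delta)}{|\Omega|^2},\qquad
|\Omega|^2\ge\tfrac12(1-w^2)(|\kappa^2|+\Delta).
\ee
The second relation follows from $2\Omega=(1+w)(\omega-k)+(1-w)(\omega+k)$ and the inequality of arithmetic and geometric means. Since $\Delta\ge\Re\,\kappa^2=|\kappa^2|\cos2\psi$, we get $I\le t\equiv\tan\psi<1$.

Multiply (\ref{eigen}) by ${\bf X}^*$ and take the imaginary part. As ${\bf R}\perp{\bf I}$,
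\be
\frac{|\Im\,\kappa^2|}{\mu^2}\le2\av{|{\bf X}\cdot{\bf R}|\,|{\bf X}\cdot{\bf I}|}\le\av{RI}\le t\sqrt{1+t^2}.
\ee
But the left side is at least $\frac12\tan2\psi=t/(1-t^2)$. This exceeds the right side, because $(1+t^2)(1-t^2)^2<1$. The contradiction proves (\ref{loc}).

\subsection{Derivation of the bound}

We define
\be
\eta\equiv{\bf V}\cdot{\bf X},\qquad\rho\equiv\mu^2\av{\frac\eta\Omega},\qquad{\bf j}\equiv\mu^2\av{\frac{{\bf v}\eta}\Omega},\qquad
\beta\equiv{\bf v}\cdot{\bf j},\qquad h\equiv\frac{\rho-\beta}{\Omega},\qquad\tilde h\equiv\frac{\rho+\beta}{\Omega^*}.
\ee
Multiplying (\ref{eigen}) by ${\bf V}$ and using (\ref{Gram}), we get $(\mu^2-\kappa^2)\eta=\mu^2\av\eta-\kappa^2h$. The average of this equation is $\av\eta=\av h$, and so
\be
\eta=\av h+\tau\,(h-\av h),\qquad\tau\equiv\frac{\kappa^2}{\kappa^2-\mu^2}.
\ee
The condition (\ref{loc}) says precisely that $|\tau|<1$. The quantities $\rho$ and ${\bf j}$ cannot both vanish, for then $\eta=0$, and (\ref{eigen}) would give ${\bf X}=0$. From their definitions,
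\be
\frac{|\rho|^2+|{\bf j}|^2}{\mu^2}=\langle\tilde h^*\eta\rangle
=\langle\tilde h\rangle^*\av h+\tau\big\langle(\tilde h-\langle\tilde h\rangle)^*(h-\av h)\big\rangle
\le\tfrac12\big\langle|h|^2+|\tilde h|^2\big\rangle-\tfrac12\big|\langle h-\tilde h\rangle\big|^2 .
\ee
In the last step we took the real part and bounded the covariance by half the sum of the variances.

Write $\gamma/\Omega=x-iy$ with real $x$ and $y$. Since $\Im\Omega=\gamma$, we have $0<y\le1$ and $x^2=y(1-y)$. With $Y\equiv\av y$ and $Q\equiv iY\rho+\av{x\beta}$, the inequality becomes
\be
\label{master}
\frac{\gamma^2}{\mu^2}\big(|\rho|^2+|{\bf j}|^2\big)\le Y|\rho|^2+\av{y|\beta|^2}-2|Q|^2 .
\ee
For a parameter $\nu\ge1$ we put
\be
B^2\equiv\av{(\nu-y)|\beta|^2},\qquad
H(y)\equiv\frac{y(1-y)}{\nu-y}=y+\nu-1-\frac{\nu(\nu-1)}{\nu-y},
\ee
where $H(y)=y$ if $\nu=1$. The function $H$ is concave on $[0,1]$, and $x^2=H(y)(\nu-y)$. The Cauchy--Schwarz and Jensen inequalities give $|\av{x\beta}|^2\le H(Y)B^2$. Hence
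\be
Y^2|\rho|^2\le\big(|Q|+\sqrt{H(Y)}\,B\big)^2\le\big(\tfrac12+H(Y)\big)\big(2|Q|^2+B^2\big).
\ee
Also $\av{y|\beta|^2}=\nu\av{|\beta|^2}-B^2\le\nu\sigma^2|{\bf j}|^2-B^2$. Inserting both estimates into (\ref{master}) bounds its right side by $\Psi(Y)|\rho|^2+\nu\sigma^2|{\bf j}|^2$. Therefore
\be
\label{max}
\frac{\gamma^2}{\mu^2}\le\max\big\{\Psi(Y),\ \nu\sigma^2\big\},\qquad\Psi(Y)\equiv Y-\frac{2Y^2}{1+2H(Y)} .
\ee

For $\sigma^2\ge1/3$ we take $\nu=1$. Then $\Psi=Y/(1+2Y)\le1/3$, and $\gamma\le\mu\sigma$.

For $0<\sigma^2<1/3$ we take $\nu=G^2/\sigma^2$ with $G=G(\sigma)$. This is allowed, since $\nu-1=(1-3\sigma^2)^2/[8\sigma^2(1-\sigma^2)]>0$. Then
\be
G^2-\Psi(Y)=\frac{\nu G^2-(\nu-G^2)Y+(2\nu-2G^2-1)Y^2}{\nu+Y-2Y^2}
=\frac{\nu\,\big[G-(1-\sigma^2)Y/(2G)\big]^2}{\nu-1+(1-Y)(1+2Y)}\ge0,
\ee
and (\ref{max}) gives $\gamma\le\mu G$. For $\sigma=0$ all particles are at rest and no mode is unstable. This completes the proof of (\ref{bound}).

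\subsection{Special case ${\bf v}^2=1$}

For massless constituents the tensor $\av{v^iv^j}$ has unit trace, so $\sigma^2\ge1/3$. The lowest plasma frequency at $k=0$ is given by $\omega_{\rm min}^2=\mu^2(1-\sigma^2)$, and $\mu$ is the asymptotic mass of transverse plasmons. Every unstable mode of a quark-gluon plasma described by (\ref{Sigma}) thus obeys
\be
(\Im\omega)^2+\omega_{\rm min}^2\le\mu^2 .
\ee
For $\sigma^2\ge1/2$ this is optimal even among massless plasmas. Indeed, take four equal streams with velocities $(\pm\sigma,\pm\sqrt{1-\sigma^2},0)$ and ${\bf k}$ along the third axis. One branch obeys $\kappa^2-\mu^2+\mu^2\sigma^2\kappa^2/\omega^2=0$, and it has a root with $\omega^2\to-\mu^2\sigma^2$ as $k\to\infty$. For $\sigma^2<1/2$ the extremal streams of Sec.~\ref{sec-sharp} are massive, and we do not claim optimality within the massless class.

\section{Summary and final remarks}
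\label{sec-summary}

We have extended the classification of plasmons in \cite{DM} from two symmetric streams to any finite set of cold streams. The real branches are given by (\ref{Viete}) and (\ref{param}). These formulas express $k$ through the phase velocity. The complex frequencies are counted and bounded, but not written as explicit functions of ${\bf k}$.

If all Lorentz factors are below $27/5$, a generic direction has exactly $N-1$ unstable modes at small $k$. Their number drops by one at each threshold $k_i$ and never rises. For faster streams the thresholds remain unique, but unstable modes can also turn into pairs of real superluminal waves and later reappear, as the last term of (\ref{count}) records.

The symmetric two-stream system turns out to be the extreme case among all plasmas: at given $\mu$ and $\sigma$, no momentum distribution has a larger growth rate. Two moments of the distribution thus give a lower limit on the growth time of any two-stream, oblique or Weibel instability, without solving a dispersion equation.

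\end{document}
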